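\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs,hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Al}[1]{\mathscr{A}_l(#1)}
\newcommand{\Alu}[1]{\mathscr{A}_l^{C_0}(#1)}
\newcommand{\Reg}[1]{\mathcal{R}(#1)}
\newcommand{\tern}[1]{\mathcal{T}(#1)}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Unbounded multipliers on operator spaces]{A Short Proof of the Characterization of Unbounded Multipliers on Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

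\begin{abstract}
We give a short proof of the Schlieter--Werner characterization of unbounded
multipliers on an operator space. It needs only the basic properties of the
triple envelope and the classical Lumer--Phillips theorem.
\end{abstract}

\maketitle

\section{Introduction}

Regular operators are to Hilbert $C^*$-modules what closed, densely defined
operators are to Hilbert spaces. They appear in the work of A.~Connes
\cite{Con}, S.~Baaj and P.~Julg \cite{BJ}, and S.~L.~Woronowicz \cite{Wor}.
H.~Schlieter and W.~Werner \cite{SW,Sch} carried the notion over to an arbitrary
operator space $X$. Their main result, \cite[Theorem~3.13]{SW}, describes the
resulting unbounded multipliers in three ways: by completely contractive groups
on $C_4(X)$, by regular operators on the triple envelope $\tern{X}$, and by
unitary groups on a Hilbert space.

Their proof, the only one known to us, has several ingredients. It uses the
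characterization of unitary multipliers from \cite{BEZ,Zar} and their realization
in the injective envelope, a lifting of groups to $\tern{X}$ together with a core
for the lifted generator, and a matricial Lumer--Phillips theorem. It also uses the
functional calculus of regular operators and Stone's theorem for Hilbert
$C^*$-modules, which is obtained, following \cite{HQV}, from the group
$C^*$-algebra of $\R$. For other proofs of Stone's theorem see \cite{Kus,HI}.

In this article we prove the characterization without any of these. We work with
the inner product that $X$ inherits from $\tern{X}$, as D.~Blecher does for bounded
multipliers in \cite{Ble01} and \cite[Section~4]{Ble03}. Two observations do most of the
work. First, if $U\oplus\id$ is completely isometric, the universal property of
the envelope yields a $^*$-homomorphism that records the effect of $U$ on inner
products, and the summand $\id$ forces it to be the identity. Second, the regular
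extension of an unbounded multiplier can be written down at once as an adjoint,
and its regularity can be read off from the definition.

As printed in \cite{SW}, two of the four conditions lack a clause that ties the
given operator to the auxiliary one, and without these clauses the theorem is
false. We state it with the clauses supplied. Section~\ref{sec:form}, which is not
needed for the proof, gives the counterexamples. It also shows that the two
possible readings of the definition of an unbounded multiplier agree.

\section{Preliminaries}

Our reference for $C_0$-groups is \cite{EN}. An operator $G$ in a Banach space is
\emph{dissipative} if $\norm{(\nu-G)v}\ge\nu\norm{v}$ for all $\nu>0$ and
$v\in D(G)$. We use the following classical facts.
\begin{enumerate}[(S1)]
\item If $G$ is dissipative and $\nu-G$ is surjective for one $\nu>0$, then it is
surjective for all $\nu>0$ (\cite[II.3.14]{EN}).
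\item (Lumer--Phillips.) If $G$ is densely defined, $\pm G$ are dissipative, and
$\lambda-G$ and $\mu+G$ are surjective for some $\lambda,\mu>0$, then $G$ generates a
$C_0$-group of isometries (\cite[II.3.15 and II.3.11]{EN}).
\item If $G'$ generates a $C_0$-group of isometries, then
$\rho(G')\supseteq\C\setminus\ri\R$. Hence $G\subseteq G'$ and
$\rho(G)\neq\emptyset$ imply $G=G'$, because the open set $\rho(G)$ meets $\rho(G')$.
\end{enumerate}

\subsection{Regular operators}

Inner products are linear in the second variable. Let $E$ be a Hilbert
$C^*$-module and $T\colon D(T)\subseteq E\to E$ a densely defined module map. Its
adjoint $T^*$ is the module map whose graph consists of the pairs $(y,w)$ with
$\ip{Tz}{y}=\ip{z}{w}$ for all $z\in D(T)$.

\begin{definition}[{\cite[Chapter~9]{Lan}}]
The map $T$ is \emph{regular}, written $T\in\Reg{E}$, if $T$ is closed and both
the domain of $T^*$ and the range of $1+T^*T$ are dense in $E$.
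\end{definition}

We need nothing about regular operators beyond this definition. A linear operator
$S$ is called \emph{skew-symmetric} if $\ip{Sv}{w}=-\ip{v}{Sw}$ for all
$v,w\in D(S)$.

\subsection{Operator spaces}

Let $X$ be an operator space and $C_n(X)=M_{n,1}(X)$. We regard $X$ as a subspace
of the $C^*$-algebra $I(\mathcal{S}(X))$, the injective envelope of its Paulsen system,
and suppress the embedding $j$. The \emph{triple envelope} $\tern{X}$ is the closed
span of the products $x_1x_2^*x_3\cdots x_{2n+1}$ with $n\ge0$ and $x_k\in X$. With
$\ip{x}{y}=x^*y$, it is a Hilbert module over the $C^*$-algebra $\fA$ generated by
$\ip{X}{X}$. Two consequences of this description are that
\begin{equation}\label{eq:dense}
\text{a submodule of $\tern{X}$ containing a dense subspace of $X$ is dense,}
\end{equation}
and that the matrix norms are determined by the inner product:
\begin{equation}\label{eq:norm}
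\norm{(x_{kl})}^2=\Bigl\lVert\Bigl(\sum_m\ip{x_{mk}}{x_{ml}}\Bigr)_{k,l}\Bigr\rVert .
\end{equation}

We quote two standard properties of the envelope (\cite{Ham}, \cite[Section~8.3]{BLM}).
The first is Hamana's universal property, expressed in terms of the induced
$^*$-homomorphism. The second, \cite[8.3.12(4)]{BLM}, is already implicit in the
statement of the theorem to be proved.
\begin{enumerate}[(T1)]
\item For every complete isometry $\sigma$ of $X$ into a space of Hilbert space
operators, there is a $^*$-homomorphism
$\theta\colon C^*(\sigma(X)^*\sigma(X))\to\fA$ with
$\theta(\sigma(x)^*\sigma(y))=\ip{x}{y}$ for all $x,y\in X$.
\item $\tern{C_n(X)}=C_n(\tern{X})$, with the entrywise embedding. Thus the inner
product of $C_n(X)$ takes values in the same algebra $\fA$ and is given by
$\ip{(x_k)}{(y_k)}=\sum_k\ip{x_k}{y_k}$.
\end{enumerate}

\subsection{Multipliers on operator spaces}

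A linear map $U\colon X\to X$ belongs to $\Al{X}$, the set of \emph{left adjointable
multipliers}, if $\sigma(Ux)^*\sigma(y)=\sigma(x)^*\sigma(Vy)$ for some complete
isometry $\sigma\colon X\to L(H)$, some map $V\colon X\to X$ and all $x,y\in X$.
By (T1) this is equivalent to
\[ \ip{Ux}{y}=\ip{x}{Vy}\qquad\text{for all }x,y\in X. \]
With $U^*:=V$ and the operator norm, $\Al{X}$ is a unital $C^*$-algebra
(\cite{Ble01}). In particular, \emph{its unitary elements are exactly the linear
bijections of $X$ that preserve the inner product.}

For bijections, the next lemma is known (\cite[Corollary~4.8]{BEZ}, \cite{Zar}).
We give a direct proof.

\begin{lemma}\label{lem:col}
A linear map $U\colon X\to X$ preserves the inner product if and only if
$U\oplus\id$ is completely isometric on $C_2(X)$.
\end{lemma}

\begin{proof}
If $U$ preserves the inner product, then so does $U\oplus\id$ by (T2), and
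\eqref{eq:norm} applies. Conversely, apply (T1) to the space $C_2(X)$ and the
complete isometry $\sigma=U\oplus\id\colon C_2(X)\to C_2(\tern{X})$. By (T2) we
obtain a $^*$-homomorphism $\theta\colon\fA\to\fA$ with
\[ \theta\bigl(\ip{Ux}{Ux'}+\ip{y}{y'}\bigr)=\ip{x}{x'}+\ip{y}{y'}
\qquad\text{for all }x,x',y,y'\in X. \]
Taking $x=0$ shows that $\theta$ fixes the generators of $\fA$, so $\theta=\id$.
Taking $y=0$ now gives $\ip{Ux}{Ux'}=\ip{x}{x'}$.
\end{proof}

\section{Unbounded multipliers on operator spaces}

From now on, $X$ is an operator space, $E:=\tern{X}$ and $Y:=C_2(X)\subseteq E\oplus E$.

\subsection{Unbounded multipliers}

For linear operators $A$ and $B$, both in $X$ or both in $E$, put
\[ G_{A,B}:=\ri\begin{pmatrix}0&A\\B&0\end{pmatrix}\colon
(y,x)\mapsto(\ri Ax,\ri By),\qquad D(G_{A,B})=D(B)\times D(A). \]
Note that $G_{A,B}$ is skew-symmetric if and only if
\begin{equation}\label{eq:pair}
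\ip{Ax}{y}=\ip{x}{By}\qquad\text{for all }x\in D(A),\ y\in D(B).
\end{equation}

\begin{definition}[\cite{SW}]\label{def:mult}
A linear operator $A\colon D(A)\subseteq X\to X$ is an \emph{unbounded multiplier},
written $A\in\Alu{X}$, if for some operator $B$ in $X$ the operator $G_{A,B}$ generates
a $C_0$-group of unitary elements of $\Al{Y}$.
\end{definition}

Equivalently, $G_{A,B}$ generates a $C_0$-group on $Y$ that preserves the inner
product. The word `unitary' is used in the proofs of \cite{SW} but is absent from
the definition printed there. By Proposition~\ref{prop:unitary} below, the class
$\Alu{X}$ is the same with or without it.

\subsection{Characterizations of unbounded multipliers}

As in \cite{SW}, a \emph{$\tern{Y}$-embedding} $(\pi,K,K_1,K_2)$ consists of a faithful
unital representation $\pi$ of $I(\mathcal{S}(Y))$ on a Hilbert space $K$ and closed
subspaces $K_1,K_2\subseteq K$ such that $\pi(\tern{Y})K_1$ spans a dense subspace of
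$K_2$, $\pi(\tern{Y})K_1^\perp=\{0\}$ and $\pi(Y)K\subseteq K_2$.

\begin{theorem}[Schlieter--Werner]\label{thm:main}
Fix a $\tern{Y}$-embedding $(\pi,K,K_1,K_2)$ and let $\eta:=\pi|_Y$. For a linear
operator $A\colon D(A)\subseteq X\to X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A\in\Alu{X}$.
\item For some operator $B$ in $X$, the operator $G_{A,B}\oplus0$ generates a completely
contractive $C_0$-group on $C_2(Y)\cong C_4(X)$.
\item There is $T\in\Reg{E}$ such that
\begin{enumerate}[(i)]
\item $A\subseteq T$ and $D(A)=X\cap D(T)$;
\item for some $\lambda,\mu>0$, both $\lambda-G_{T,T^*}$ and $\mu+G_{T,T^*}$ map
$Y\cap D(G_{T,T^*})$ onto $Y$.
\end{enumerate}
\item There are an operator $B$ in $X$, with $G:=G_{A,B}$ densely defined and
$\rho(G)\neq\emptyset$, and a $C_0$-group $(b_t)_{t\in\R}$ of unitaries on $K_2$ such that
\begin{enumerate}[(i)]
\item the left multiplications $L_{b_t}$ and $L_{b_t^*}$ define $C_0$-groups on $\eta(Y)$;
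\item the generator $C$ of $(L_{b_t})$ satisfies $\eta(D(G))\subseteq D(C)$ and
$C\eta(v)=\eta(Gv)$ for all $v\in D(G)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The two clauses we have supplied are the equations in (c)(i) and (d)(ii). We
compare each of (b), (c) and (d) with (a).

\begin{proof}[Proof of \textup{(a)}$\Leftrightarrow$\textup{(b)}]
Write $G=G_{A,B}$. If $G$ generates $(U_t)$, then $G\oplus0$ generates
$(U_t\oplus\id)$. Conversely, suppose that $G\oplus0$ generates a $C_0$-group $(V_t)$.
The vectors $(0,w)$ lie in the kernel of the generator, so they are fixed by $V_t$.
The second coordinate of $V_tu$ has derivative zero for $u\in D(G\oplus0)$, so by
density it is constant for every $u$. Hence $V_t=U_t\oplus\id$, where $(U_t)$ is a
$C_0$-group with generator $G$. A group of complete contractions consists of
complete isometries, so Lemma~\ref{lem:col}, applied to $Y$, finishes the proof.
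\end{proof}

\subsection{Connection to regular operators}

The following lemma serves for both directions of (a)$\Leftrightarrow$(c). Its
proof adapts the usual approximation $\nu(\nu-G)^{-1}\to1$ of semigroup theory.

\begin{lemma}\label{lem:gen}
Let $F$ be a closed subspace of $E\oplus E$ containing $Y$, and let $S$ be a densely
defined skew-symmetric operator in $F$. Suppose that, for some $\lambda,\mu>0$, the
images of $Y\cap D(S)$ under $\lambda-S$ and under $\mu+S$ both contain $Y$. Then $S$
maps $Y\cap D(S)$ into $Y$, and this restriction of $S$ generates a $C_0$-group on $Y$
that preserves the inner product.
\end{lemma}

\begin{proof}
For $\nu>0$ and $v\in D(S)$ we have
$\ip{(\nu\mp S)v}{(\nu\mp S)v}=\nu^2\ip{v}{v}+\ip{Sv}{Sv}$, so $\pm S$ are
dissipative. It follows that, for $z\in F$ and $v_\nu\in D(S)$,
\begin{equation}\label{eq:approx}
(\nu-S)v_\nu=\nu z\ \text{ for all }\nu>0
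\quad\Longrightarrow\quad \lim_{\nu\to\infty}v_\nu=z.
\end{equation}
Indeed, for $w\in D(S)$ we have $(\nu-S)(v_\nu-w)=\nu(z-w)+Sw$, hence
$\norm{v_\nu-w}\le\norm{z-w}+\norm{Sw}/\nu$, and $w$ may be chosen arbitrarily close to $z$.

Let $G$ be the restriction of $S$ to $\{v\in Y\cap D(S):Sv\in Y\}$. By hypothesis,
$\lambda-G$ and $\mu+G$ map onto $Y$. By (S1), for $y\in Y$ and all $\nu>0$ there is
$v_\nu\in D(G)$ with $(\nu-G)v_\nu=\nu y$. Then $v_\nu\to y$ by \eqref{eq:approx}, so $G$
is densely defined. If moreover $y\in D(S)$, then $u_\nu:=\nu(v_\nu-y)\in Y$ solves
$(\nu-S)u_\nu=\nu Sy$, so $Sy=\lim u_\nu\in Y$. Thus $D(G)=Y\cap D(S)$.

By (S2), $G$ generates a $C_0$-group $(U_t)$. For $v,w\in D(G)$, skew-symmetry gives
$\frac{d}{dt}\ip{U_tv}{U_tw}=0$. By density, $U_t$ preserves the inner product.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)}]
Lemma~\ref{lem:gen} applies to $S=G_{T,T^*}$ in $F=E\oplus E$. The restriction of $S$ to
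$Y\cap D(S)$ is $G_{A,B}$, where $B$ is the restriction of $T^*$ to $X\cap D(T^*)$.
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(c)}]
Let $G=G_{A,B}$ generate a $C_0$-group $(U_t)$ that preserves the inner product. Then
$D(A)$ and $D(B)$ are dense in $X$. Differentiating $\ip{U_tv}{U_tw}$ at $t=0$ shows
that $G$ is skew-symmetric, so \eqref{eq:pair} holds. Since $1\pm G$ map onto $Y$, so does
\[ (1-G)(1+G)=(1+AB)\oplus(1+BA). \]
In particular, $1+BA$ maps onto $X$.

Let $T$ be the adjoint of $B$ taken in $E$, that is, the operator with graph
\[ \bigl\{(z,w)\in E\oplus E:\ \ip{w}{y}=\ip{z}{By}\text{ for all }y\in D(B)\bigr\}. \]
This set is a closed submodule. It is a graph because, by \eqref{eq:dense}, only $0$
is orthogonal to $D(B)$. By \eqref{eq:pair} we have $A\subseteq T$, so $T$ is densely
defined by \eqref{eq:dense}. By construction $B\subseteq T^*$. The domain of $T^*$ and the
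range of $1+T^*T$ are therefore submodules containing $D(B)$ and $X$, respectively.
Both are dense by \eqref{eq:dense}, and so $T$ is regular.

The operator $S=G_{T,T^*}$ extends $G$, so it satisfies the hypotheses of
Lemma~\ref{lem:gen} with $\lambda=\mu=1$. Its restriction to $Y\cap D(S)$ thus
generates a group of isometries and extends $G$. By (S3) this restriction equals $G$,
which gives both (i) and (ii).
\end{proof}

\subsection{Connection to operators on Hilbert spaces}

Since $\tern{Y}$ is the closed span of products that begin with an element of $Y$,
the vectors $\eta(v)\xi$ with $v\in Y$ and $\xi\in K$ span a dense subspace of $K_2$.
Moreover,
\begin{equation}\label{eq:gram}
\eta(v)^*\eta(w)=\pi(\ip{v}{w})\qquad\text{for all }v,w\in Y.
\end{equation}
The first implication below is the familiar construction of a unitary from two
families of vectors with the same Gram matrix. The second follows the outline in
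\cite{SW}.

\begin{proof}[Proof of \textup{(a)}$\Leftrightarrow$\textup{(d)}]
Let $G=G_{A,B}$ generate a $C_0$-group $(U_t)$ that preserves the inner product. Then $G$
is densely defined and $\rho(G)\neq\emptyset$. By \eqref{eq:gram}, the assignment
\[ b_t\colon\eta(v)\xi\mapsto\eta(U_tv)\xi \]
preserves scalar products, so it extends to a linear isometry of $K_2$. The $b_t$ form
a group, hence are unitary. The group is strongly continuous because
$\norm{b_t\eta(v)\xi-\eta(v)\xi}\le\norm{U_tv-v}\,\norm{\xi}$. Finally,
$L_{b_t}=\eta U_t\eta^{-1}$ and $b_t^*=b_{-t}$, which gives (i) and (ii).

Conversely, assume (d) and put $U_t:=\eta^{-1}L_{b_t}\eta$. This is a $C_0$-group on $Y$.
It preserves the inner product by \eqref{eq:gram}, because $b_t$ is unitary and $\pi$ is
faithful. Its generator $\eta^{-1}C\eta$ extends $G$, and so equals $G$ by (S3).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

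\subsection{The formulation of the theorem}\label{sec:form}

Condition (a) implies the versions of (c) and (d) printed in \cite{SW}, since these are
weaker than ours. Neither converse holds.

In (c)(i), the printed version asks only that $A\subseteq T$. By Lemma~\ref{lem:gen} and the
theorem, it then describes exactly the \emph{restrictions} of unbounded multipliers. For
instance, with $T=0$ it is satisfied by the zero operator on any proper subspace of
$X$, whereas an unbounded multiplier is closed and densely defined.

In (d)(ii), the printed version asks only that $\eta(D(G))\subseteq D(C)$. Every bounded $A$
satisfies this, with $B=0$ and $b_t=\id$. But on the commutative $C^*$-algebra $X=\C^2$, the
flip $A$ of the two coordinates is not an unbounded multiplier: \eqref{eq:pair} with
$x=e_1$ and $y=e_2$ would give $e_2=e_1\cdot Be_2$.

It remains to show that the theorem also holds when Definition~\ref{def:mult} is read
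without the word `unitary'.

\begin{proposition}\label{prop:unitary}
If $G=G_{A,B}$ generates a $C_0$-group $(U_t)$ of arbitrary elements of $\Al{Y}$, then
$A\in\Alu{X}$.
\end{proposition}

\begin{proof}
We first show that the locally bounded group $(U_t^*)$ is strongly continuous. Let
$I(\mathcal{S}(Y))$ act on $H$ in its universal representation. By the Hahn--Banach theorem,
every bounded functional on $Y$ has the form $w\mapsto(\zeta\,|\,w\xi)$ with
$\xi,\zeta\in H$, and we may take $\zeta$ in the closed span of $YH$. If $\zeta=v\xi'$ with
$v\in Y$, then
\[ (\zeta\,|\,(U_t^*w)\xi)=(\xi'\,|\,\ip{U_tv}{w}\xi) \]
is continuous in $t$. By local boundedness the same holds for all $\zeta$. So $(U_t^*)$ is
weakly continuous, and a weakly continuous semigroup is strongly continuous
(\cite[I.5.8]{EN}).

Its generator $G'$ satisfies $\ip{Gv}{w}=\ip{v}{G'w}$ for $v\in D(G)$ and $w\in D(G')$. Hence, for
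a large $\lambda>0$, the resolvent $R=(\lambda-G)^{-1}$ belongs to $\Al{Y}$, with adjoint
$(\lambda-G')^{-1}$. Let $A'$ be the adjoint of $A$ taken in $X$, that is, the largest operator
in $X$ that satisfies \eqref{eq:pair} in place of $B$. Taking $v=(0,x)$ above shows that
$D(A')$ contains the first coordinate of every $w\in D(G')$. Thus $S:=G_{A,A'}$ is densely
defined and skew-symmetric in $Y$.

Let $p_1,p_2\in\Al{Y}$ be the coordinate projections. Since $Gp_2=p_1G$ on $D(G)$,
\[ Q:=(\lambda-G)p_2R=\lambda p_2R-p_1(\lambda R-1) \]
is an idempotent in $\Al{Y}$, with range $\{(-\ri Ax,\lambda x):x\in D(A)\}$. We now use
a device of Kerzman and Stein \cite{KS}. As $Q-Q^*$ is skew-adjoint, $Q+(1-Q^*)$ is
invertible, so $Y=QY+(1-Q^*)Y$. The elements of $(1-Q^*)Y$ are orthogonal to $QY$. By the
definition of $A'$, they therefore have the form $(\lambda y,-\ri A'y)$ with $y\in D(A')$. So
every element of $Y$ can be written as
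\[ (-\ri Ax,\lambda x)+(\lambda y,-\ri A'y)=(\lambda-S)(y,x). \]
Conjugating with $p_1-p_2$ shows that $\lambda+S$ is surjective as well. Now apply
Lemma~\ref{lem:gen} with $F=Y$.
\end{proof}

\begin{thebibliography}{HQV92}

\bibitem[BJ83]{BJ} S.~Baaj and P.~Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs
non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{296} (1983), 875--878.

\bibitem[Ble01]{Ble01} D.~P. Blecher, \emph{The Shilov boundary of an operator space and the
characterization theorems}, J. Funct. Anal. \textbf{182} (2001), 280--343.

\bibitem[Ble03]{Ble03} D.~P. Blecher, \emph{Multipliers between two operator spaces},
arXiv:math/0309045.

\bibitem[BEZ02]{BEZ} D.~P. Blecher, E.~G. Effros and V.~Zarikian, \emph{One-sided $M$-ideals and
multipliers in operator spaces, I}, Pacific J. Math. \textbf{206} (2002), 287--319.

\bibitem[BLM04]{BLM} D.~P. Blecher and C.~Le~Merdy, \emph{Operator algebras and their modules: an
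operator space approach}, Oxford University Press, 2004.

\bibitem[Con81]{Con} A.~Connes, \emph{An analogue of the Thom isomorphism for crossed products of a
$C^*$-algebra by an action of $\R$}, Adv. Math. \textbf{39} (1981), 31--55.

\bibitem[EN00]{EN} K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution
equations}, Graduate Texts in Mathematics 194, Springer, 2000.

\bibitem[Ham99]{Ham} M.~Hamana, \emph{Triple envelopes and \v{S}ilov boundaries of operator spaces},
Math. J. Toyama Univ. \textbf{22} (1999), 77--93.

\bibitem[HQV92]{HQV} J.~Hollevoet, J.~Quaegebeur and S.~Van~Keer, \emph{Stone's theorem in
$C^*$-algebras}, Quart. J. Math. Oxford (2) \textbf{43} (1992), 227--233.

\bibitem[HI26]{HI} L.~Huang and L.~Ismert, \emph{The infinitesimal covariant Stone--von Neumann
theorem}, arXiv:2611.23086.

\bibitem[KS78]{KS} N.~Kerzman and E.~M. Stein, \emph{The Cauchy kernel, the Szeg\H{o} kernel, and the
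Riemann mapping function}, Math. Ann. \textbf{236} (1978), 85--93.

\bibitem[Kus97]{Kus} J.~Kustermans, \emph{One-parameter representations on $C^*$-algebras},
arXiv:funct-an/9707009.

\bibitem[Lan95]{Lan} E.~C. Lance, \emph{Hilbert $C^*$-modules}, London Math. Soc. Lecture Note Series
210, Cambridge University Press, 1995.

\bibitem[Sch09]{Sch} H.~Schlieter, \emph{Unbeschr\"ankte Multiplikatoren auf Operatorr\"aumen},
Dissertation, M\"unster, 2009, arXiv:1007.3978.

\bibitem[SW10]{SW} H.~Schlieter and W.~Werner, \emph{Unbounded multipliers on operator spaces},
arXiv:1007.3894.

\bibitem[Wor91]{Wor} S.~L. Woronowicz, \emph{Unbounded elements affiliated with $C^*$-algebras and
non-compact quantum groups}, Comm. Math. Phys. \textbf{136} (1991), 399--432.

\bibitem[Zar01]{Zar} V.~Zarikian, \emph{Complete one-sided $M$-ideals in operator spaces}, Ph.D. thesis,
University of California, Los Angeles, 2001.

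\end{thebibliography}

\end{document}
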